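\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\MD}{MD}
\newcommand{\CD}{CD}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extremal graphs for the centroidal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The centroidal dimension $\CD(G)$ of a graph $G$ is the least size of a
set $B$ of vertices such that no two vertices of $G$ rank the elements of
$B$ in the same way by distance. Foucaud, Klasing and Slater proved that
$(1+o(1))\frac{\ln n}{\ln\ln n}\leq\CD(G)\leq n-1$ for connected graphs of
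order $n\geq 3$, and asked whether the lower bound has the right order of
magnitude. We obtain the exact form of this result: for $n\geq 3$, a
connected graph of order $n$ and centroidal dimension $k$ exists if and
only if $k+1\leq n\leq b(k)$, where $b(k)$ is the $k$-th ordered Bell
number.

For all $k\geq 3$ and $D\geq 3$, we also determine the exact maximum order
of a graph with centroidal dimension $k$ and diameter at most $D$. It equals
$b(k)$ precisely when $D\geq\lceil 3k/2\rceil-2$. Finally, we show that the
hypercube of order $n$ has centroidal dimension
$\Theta\left(\frac{\ln n}{\ln\ln n}\right)$.
\end{abstract}

\section{Introduction}

Suppose that an intruder hides at a vertex of a network, and that we wish
to find it using few detectors. How many are needed depends on what a
detector can report. When each one reports its distance to the intruder,
the minimum number of detectors is the \emph{metric dimension} $\MD(G)$ of
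Slater~\cite{S75} and of Harary and Melter~\cite{HM76}. Foucaud, Klasing
and Slater~\cite{FKS} proposed a weaker model, in which we only learn the
order in which the detectors react, the closest ones reacting first. A
version with a moving intruder was later studied by Bosek, Gordinowicz,
Grytczuk, Nisse, Sok\'o\l{} and \'Sleszy\'nska-Nowak~\cite{BGGNSS}.

In this paper, we determine how large a network can be monitored by $k$
detectors in the model of~\cite{FKS}. All graphs are finite, simple and
connected. We write $[a,b]$ for the set of integers from $a$ to $b$, and
$[k]$ for $[1,k]$.

\subsection{Centroidal dimension and known bounds}

Let $B$ be a set of vertices of a graph $G$. For a vertex $v$, group the
elements of $B$ according to their distance from $v$, and list the groups
by increasing distance. This gives an ordered partition $r(v)$ of $B$. The
set $B$ is \emph{centroidal locating} if $r$ is injective on $V(G)$, and the
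\emph{centroidal dimension} $\CD(G)$ is the least size of such a set.
Supersets of centroidal locating sets are centroidal locating, and
$\MD(G)\leq\CD(G)$.

Let $\sigma(k,m)$ be the number of surjections from $[k]$ to $[m]$, that is,
of ordered partitions of $[k]$ into $m$ parts. Put
$b_m(k)=\sum_{j=1}^m\sigma(k,j)$, so that $b(k)=b_k(k)$ is the $k$-th
\emph{ordered Bell number}. If $G$ has order $n\geq 3$ and $\CD(G)=k$, then
\begin{equation}\label{eq:FKS}
k+1\leq n\leq b(k).
\end{equation}
As $\ln b(k)=(1+o(1))k\ln k$, this gives the bounds
$(1+o(1))\frac{\ln n}{\ln\ln n}\leq\CD(G)\leq n-1$
of~\cite[Theorem~5]{FKS}. Graphs with $n=b(k)$ were found in~\cite{FKS} for
$k\leq 4$, but for large $k$ the best construction given there has fewer
than $3^k$ vertices. Its authors asked whether some infinite family of
graphs satisfies $\CD(G)=O\left(\frac{\ln n}{\ln\ln n}\right)$
\cite[Question~14]{FKS}, and named the hypercubes as candidates.

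The diameter also limits the order. Hernando, Mora, Pelayo, Seara and
Wood~\cite{HMPSW} proved that the maximum order of a graph with metric
dimension $k$ and diameter $D\geq 2$ is
$$\left(\left\lfloor\frac{2D}{3}\right\rfloor+1\right)^k
+k\sum_{i=1}^{\lceil D/3\rceil}(2i-1)^{k-1}.$$
This is an upper bound for centroidal dimension $k$ as well. For $k\geq 5$,
the true maximum is $2^k+k-1$ if $D=2$ and $3^k-2^{k+1}+2$ if
$D=3$~\cite{FKS}. The case $D\geq 4$ is~\cite[Question~15]{FKS}. We are not
aware of any later progress on these questions.

\subsection{Structure of the paper}

In Section~\ref{sec:prelim}, we prove an explicit upper bound $f(k,D)$ on
the order of a graph with centroidal dimension $k$ and diameter at most $D$.

Section~\ref{sec:tight} contains our main results. We show that $f(k,D)$ is
attained for all $k,D\geq 3$ (Theorem~\ref{thm:diameter}). The extremal
graphs have diameter exactly $D$ up to $D=\lceil 3k/2\rceil-2$, where their
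order reaches $b(k)$. We then show that every pair $(n,k)$ allowed
by~\eqref{eq:FKS} occurs (Theorem~\ref{thm:orders}). This gives the best
possible lower bound on $\CD$ for every order $n$.

In Section~\ref{sec:cube}, we prove that the centroidal dimension of a
hypercube is at most $3+o(1)$ times its metric dimension. Hence the family
suggested in~\cite{FKS} also has centroidal dimension
$O\left(\frac{\ln n}{\ln\ln n}\right)$.

\section{Preliminaries and bounds}\label{sec:prelim}

\subsection{Preliminary results}

We will work with integer vectors. The \emph{range} of a vector is the set
of values taken by its entries. Its \emph{type} is the ordered partition of
its index set obtained by grouping equal entries and listing the groups by
increasing value. Thus $r(v)$ is the type of the vector of distances from
$v$ to $B$. Two vectors are \emph{close} if they differ by at most~$1$ in
every coordinate. To \emph{truncate} a vector to an interval is to replace
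each entry by the nearest element of that interval. We write $x_{-i}$ for
the vector $x$ with its $i$-th entry deleted; the other entries keep their
indices.

For a finite set $Y\subseteq\mathbb Z_{\geq 0}^k$, let $G(Y)$ be the graph on
$Y$ in which two distinct vectors are adjacent if they are close. The
extremal graphs of~\cite{HMPSW} are of this form, and the next lemma is the
standard way to compute their distances (see also Mora and
Puertas~\cite{MP}).

\begin{lemma}\label{lem:realize}
Let $w_1,\ldots,w_k$ be distinct elements of $Y$. Suppose that for each $j$,
$w_j$ is the only vector of $Y$ whose $j$-th entry is $0$, and that every
$x\in Y$ with $x_j>0$ is close to some $y\in Y$ with $y_j=x_j-1$. Then
$G(Y)$ is connected and $d(x,w_j)=x_j$ for all $x$ and $j$. In particular, if
the vectors of $Y$ have distinct types, then $\{w_1,\ldots,w_k\}$ is
centroidal locating.
\end{lemma}
\begin{proof}
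The hypothesis gives a path of length $x_j$ from $x$ to $w_j$. There is no
shorter one, since the $j$-th entry changes by at most~$1$ along an edge.
\end{proof}

One more count is needed for diameters congruent to $2$ modulo~$3$. For
$s\geq 1$, $k\geq 2$ and $0\leq p\leq k-1$, let $F_s(k,p)$ be the number of
surjections from $[k-1]$ to $[2s+2]$ in which the first $p$ elements avoid
the value $2s+2$ and the other elements avoid the value~$1$. The set of
elements sent to $\{1,2s+2\}$ must meet both classes, and it determines the
images of its members. Hence
$$F_s(k,p)=\sum_{t=2}^{k-1}\left(\binom{k-1}{t}-\binom{p}{t}
-\binom{k-1-p}{t}\right)\sigma(k-1-t,2s).$$
We set
$$E_s(k)=\begin{cases}
k\,F_s\left(k,\lfloor k/2\rfloor\right) & \text{if } k\not\equiv 3\pmod 4,\\[2pt]
(k-1)\,F_s\left(k,\frac{k-1}{2}\right)+F_s\left(k,\frac{k+1}{2}\right)
 & \text{if } k\equiv 3\pmod 4.
\end{cases}$$
The auxiliary graphs called $H$ below are not required to be connected.

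\begin{lemma}\label{lem:degrees}
Every graph $H$ on $[k]$ satisfies
$\sum_{i=1}^kF_s(k,\deg_H(i))\leq E_s(k)$. Equality holds for some $H$ with
no isolated vertex.
\end{lemma}
\begin{proof}
Since $p\mapsto\binom pt$ is convex on the nonnegative integers,
$F_s(k,p)$ is concave in $p$. It is also symmetric about $\frac{k-1}{2}$, so
it is a nonincreasing function of $|p-\frac{k-1}{2}|$. If
$k\equiv 3\pmod 4$, then $k$ and $\frac{k-1}{2}$ are both odd, so some vertex
has degree other than $\frac{k-1}{2}$. The inequality follows.

For equality, take $K_{k/2,k/2}$ if $k$ is even. If $k=4a+1$, take the graph
on $\mathbb Z_k$ with differences $\pm1,\ldots,\pm a$. If $k=4a+3$, take the
same differences, and add $\frac{k+1}{2}$ edges covering all vertices, chosen
from the Hamiltonian cycle with difference $2a+1$.
\end{proof}

\subsection{Bounds}

For $D\geq 3$, we write throughout
$$s=\left\lfloor\frac D3\right\rfloor\qquad\text{and}\qquad
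q=\left\lfloor\frac{2D}{3}\right\rfloor+1.$$
For $k\geq 2$, let $D_k=\lceil 3k/2\rceil-2$ and
\begin{equation}\label{eq:f}
f(k,D)=b_q(k)+\begin{cases}
0 & \text{if } D=3s,\\
k\,\sigma(k-1,q) & \text{if } D=3s+1,\\
E_s(k) & \text{if } D=3s+2.
\end{cases}
\end{equation}

\begin{observation}\label{obs:f}
Let $k,D\geq 3$.\\
(a) We have $f(k-1,D)<f(k,D)$.\\
(b) We have $f(k,D)\leq b(k)$, with equality if and only if $D\geq D_k$.
\end{observation}
\begin{proof}
(a): For $m\geq 1$, $\sigma(k,m)$ is nondecreasing in $k$, and
$\sigma(k,2)=2^k-2$ is increasing. Moreover $F_s(k-1,p)\leq F_s(k,p)$, since
a new element can be sent to $2s+2$. Adding an isolated vertex to an optimal
graph in Lemma~\ref{lem:degrees} then gives $E_s(k-1)\leq E_s(k)$.

\noindent(b): The last term of~\eqref{eq:f} is at most
$k\,\sigma(k-1,q)\leq\sigma(k,q+1)$. Hence $f(k,D)=b(k)$ if $k\leq q$, and
$f(k,D)<b(k)$ if $k\geq q+2$. If $k=q+1$, then $b(k)=b_q(k)+k!$, while the
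last term of~\eqref{eq:f} is respectively $0$, $k!$, and less than $k!$. So
equality holds exactly when $k\leq q$, or $k=q+1$ and $D=3s+1$. This is
equivalent to $3k\leq 2D+4$, that is, to $D\geq D_k$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k\geq 2$ and $D\geq 3$. If $G$ has diameter at most $D$ and a centroidal
locating set of size~$k$, then $|V(G)|\leq f(k,D)$.
\end{theorem}
\begin{proof}
Let $\{w_1,\ldots,w_k\}$ be centroidal locating, and put
$\delta_{ij}=d(w_i,w_j)$. Call a vector $x\in[0,D]^k$ \emph{admissible} if
$$|x_i-x_j|\leq\delta_{ij}\leq x_i+x_j\qquad\text{for all } i,j.$$
By the triangle inequality, the distance vector of every vertex is
admissible. Suppose that an admissible vector takes $m$ values, and replace
them, in order, by $D-m+1,\ldots,D$. No entry decreases and no difference
$|x_i-x_j|$ increases, so we get an admissible vector of the same type.
Therefore, $|V(G)|$ is at most the number of admissible vectors whose range
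is an interval $[a,D]$.

At most $b_{D-s}(k)$ of these vectors have $a>s$. Let $\mathcal A$ be the set
of those with $a\leq s$. Every $x\in\mathcal A$ takes all values in $[s,D]$,
and
\begin{equation}\label{eq:window}
x_i=s\quad\Longrightarrow\quad
x_j\in W_{ij}:=[\delta_{ij}-s,\delta_{ij}+s]\ \text{ for all } j\neq i.
\end{equation}
Each $W_{ij}$ consists of $2s+1$ consecutive integers. Let
$\mathcal A_i=\{x\in\mathcal A: x_i=s\}$; these $k$ sets cover $\mathcal A$.

\medskip
\emph{$\bullet$ $D=3s$.} Here $q=2s+1$ and $D-s=q-1$. Reducing
$x\in\mathcal A$ modulo $q$ gives a surjection from $[k]$ to $\mathbb Z_q$.
This surjection determines $x$. Indeed, $s$ is the only element of $[0,3s]$
in its residue class, so we can recognize an index $i$ with $x_i=s$, and then
\eqref{eq:window} determines every other entry from its residue. Thus
$|\mathcal A|\leq\sigma(k,q)$ and $|V(G)|\leq b_q(k)$.

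\medskip
\emph{$\bullet$ $D=3s+1$.} Here $q=D-s=2s+1$. For $x\in\mathcal A_i$, the
vector $x_{-i}$ takes all values in $[s+1,3s+1]$. Its reduction modulo $q$ is
therefore a surjection onto $\mathbb Z_q$, which determines $x$
by~\eqref{eq:window}. Thus $|\mathcal A_i|\leq\sigma(k-1,q)$ for every $i$.

\medskip
\emph{$\bullet$ $D=3s+2$.} Here $q=D-s=2s+2$. Let $H$ be the graph on $[k]$
in which $ij$ is an edge when $\delta_{ij}\leq 2s+1$. Put
$W'_{ij}=[s+1,D-1]$ if $ij$ is an edge, and $W'_{ij}=[s+2,D]$ otherwise. Then
$|W'_{ij}|=|W_{ij}|$ and $W_{ij}\cap[s+1,D]\subseteq W'_{ij}$. Choose a
bijection from $W_{ij}$ to $W'_{ij}$ fixing each element of
$W_{ij}\cap[s+1,D]$. Applied coordinatewise to $x_{-i}$, these bijections map
$\mathcal A_i$ injectively to surjections from $[k]\setminus\{i\}$ to
$[s+1,D]$ in which the neighbours of $i$ avoid $D$ and the other indices
avoid $s+1$. Thus $|\mathcal A_i|\leq F_s(k,\deg_H(i))$, and
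$|\mathcal A|\leq E_s(k)$ by Lemma~\ref{lem:degrees}.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

As in~\cite{HMPSW}, our extremal graphs consist of a central set of vectors,
together with $k$ sets that narrow down to the $k$ detectors. The new
difficulty is that each type may be used only once, so the vectors on the way
to a detector compete for their types with the central vectors. We resolve
this by reserving for the centre the types whose first part has at least two
elements. For the other types, the number of parts will govern the distance
to the nearest detector.

\subsection{The construction}\label{sec:construction}

Fix $D\geq 3$ and $k\geq q$, and define $L$, $\eps$ and $c$ by the following
table.
$$\begin{array}{c|cccc}
D & L & \eps & c & q\\ \hline
3s & 2s & 0 & s & 2s+1\\
3s+1 & 2s+1 & 0 & s+1 & 2s+1\\
3s+2 & 2s+1 & 1 & s+1 & 2s+2
\end{array}$$
In each case,
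\begin{equation}\label{eq:params}
c=L-s,\qquad D=L+s+\eps,\qquad s+\eps\leq c\leq s+1.
\end{equation}
For distinct $i,j\in[k]$, choose $\delta_{ij}=\delta_{ji}\in\{L,L+\eps\}$ so
that the graph $H$ formed by the pairs with $\delta_{ij}=L$ has no isolated
vertex. These numbers will be the distances between the detectors. Note that
$\delta_{ij}\geq 2c-1$.

Define nested intervals $I_1\subset\cdots\subset I_q$, with $|I_m|=m$, by
$$I_{2t+1}=[L-t,L+t],\qquad I_{2t}=[L-t+\eps,L+t-1+\eps].$$
In particular,
$$I_q=[c,D],\qquad I_{q-1}=[c,D-1],\qquad I_{q-2}=[c+1,D-1].$$
A vector is \emph{centred} if its range is one of these intervals. On a given
index set, every ordered partition with at most $q$ parts is the type of
exactly one centred vector. The \emph{radius} of a centred vector $z$ is
$L-\min z\in[0,s]$. The centred vectors of radius $t$ are those with range
\begin{equation}\label{eq:ranges}
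[L-t,L+t+\eps-1]\qquad\text{or}\qquad[L-t,L+t+\eps].
\end{equation}

For a centred vector $z$ indexed by $[k]\setminus\{i\}$, let
$$\phi_i(z)=\max_{j\neq i}|z_j-\delta_{ij}|.$$
The \emph{lift} of $z$ is the vector $x\in\mathbb Z^k$ with $x_{-i}=z$ and
$x_i=\phi_i(z)$. If $z$ and $z'$ are close, then
$|\phi_i(z)-\phi_i(z')|\leq 1$, so their lifts are close. If $z$ has radius
$t$, then \eqref{eq:ranges} gives
\begin{equation}\label{eq:phi}
t\leq\phi_i(z)\leq t+\eps.
\end{equation}
By~\eqref{eq:params}, it follows that
\begin{equation}\label{eq:phic}
\phi_i(z)\leq c-1\ \text{ if } t<s,\qquad
\phi_i(z)\in\{c-1,c\}\ \text{ if } t=s.
\end{equation}

We let $X=C\cup T_1\cup\cdots\cup T_k\cup R\subseteq[0,D]^k$, where:
\begin{itemize}
\item $C$ is the set of centred vectors whose minimum is attained at least
twice;
\item $T_i$ is the set of lifts of the centred vectors $z$ indexed by
$[k]\setminus\{i\}$ with $\phi_i(z)<c$;
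\item $R$ is the set of vectors with range $I_q$ whose minimum is attained
only once, and whose type does not occur in $T_1\cup\cdots\cup T_k$.
\end{itemize}
Every lift belongs to $X$. Indeed, if $\phi_i(z)\geq c$, then
$\phi_i(z)=c=\min z$ by~\eqref{eq:phic}, so the lift of $z$ is in $C$.

Let $X^-$ be the set of vectors of $X$ having no entry equal to $D$. Since $H$
has no isolated vertex, $(\delta_{ij})_{j\neq i}$ is centred. Its lift $w_i$
belongs to $X^-$, and is the only vector of $X$ whose $i$-th entry is~$0$.

For example, if $k=D=3$, then $X$ consists of the $13$ vectors obtained by
permuting the entries of $(2,2,2)$, $(1,1,2)$, $(0,2,2)$ and $(1,2,3)$.

\begin{lemma}\label{lem:types}
The vectors of $X$ have distinct types, and these include all ordered
partitions of $[k]$ with at most $q$ parts. Moreover, $|X|=f(k,D)$, provided
that $H$ attains equality in Lemma~\ref{lem:degrees} when $D=3s+2$.
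\end{lemma}
\begin{proof}
The types in $C$ are the ordered partitions with at most $q$ parts whose
first part is not a singleton, and each occurs once.

Every other type in $X$ consists of a singleton $\{i\}$ followed by $m\leq q$
parts. Consider any ordered partition of this form, and let $z$ be the
centred vector whose type is given by its last $m$ parts. The partition
occurs once in $T_i$ if $\phi_i(z)<c$, and does not occur in $T_i$ otherwise.
If $m\leq q-2$, it occurs in $T_i$ by~\eqref{eq:phic}. If $m=q-1$, it occurs
exactly once in $T_i\cup R$, by the definition of $R$.

Finally, let $m=q$. By~\eqref{eq:phi}, the condition $\phi_i(z)<c$ never holds
if $D=3s$, and always holds if $D=3s+1$. If $D=3s+2$, it says that $z_j\neq D$
for the neighbours $j$ of $i$ in $H$, and that $z_j\neq c$ for the other
indices. In these three cases, $T_i$ thus contains respectively $0$,
$\sigma(k-1,q)$ and $F_s(k,\deg_H(i))$ types with $q+1$ parts.
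\end{proof}

To apply Lemma~\ref{lem:realize}, we must be able to decrease any positive
entry. We first do this within the set of centred vectors.

\begin{lemma}\label{lem:centred}
Let $z$ be a centred vector with $k-1$ entries, and suppose that $z_j>c$. Then
$z$ is close to a centred vector $z'$ with $z'_j=z_j-1$ and with no entry
equal to $D$.
\end{lemma}
\begin{proof}
If $z$ has range $I_q$, set $z'_l=\max\{z_l-1,c\}$ for all $l$; then $z'$ has
range $I_{q-1}$. So assume that no entry of $z$ equals $D$. If $z_j>\min z$,
exchange $z_j$ with an entry of value $z_j-1$.

It remains to treat the case where $z$ has range $[\alpha,\beta]$ and
$z_j=\alpha>c$. The radius $t$ of $z$ is then less than $s$. We construct $z'$
with range $J=[L-t-1,L+t+\eps]$. This is one of the intervals
$I_1,\ldots,I_{q-1}$, so $|J|\leq k-1$. By~\eqref{eq:ranges}, $J$ is either
$[\alpha-1,\beta]$ or $[\alpha-1,\beta+1]$. For each value in
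$[\alpha,\beta]$, mark one index having that value, choosing $j$ for the
value $\alpha$.

If $J=[\alpha-1,\beta]$, there is an unmarked index $u$. Subtract $1$ from all
marked entries of value at most $z_u$. If $J=[\alpha-1,\beta+1]$, there are two
unmarked indices $u,v$, say with $z_u\leq z_v$. Make the same subtractions, and
also add $1$ to $z_v$ and to all marked entries of value greater than $z_v$.
In both cases the new range is $J$, and the $j$-th entry has decreased by~$1$.
\end{proof}

\begin{lemma}\label{lem:descent}
If $x\in X$ and $x_j>0$, then $x$ is close to some $y\in X^-$ with
$y_j=x_j-1$.
\end{lemma}
\begin{proof}
\textbf{Case a: $x_j>c$.} If $x\in T_i$, then $i\neq j$. Apply
Lemma~\ref{lem:centred} to $x_{-i}$, and let $y$ be the lift of the resulting
vector.

If $x\in C$, choose $i\neq j$ with $x_i=\min x$. Then $x_{-i}$ has the same
range as $x$. Let $z'$ be obtained from $x_{-i}$ by Lemma~\ref{lem:centred},
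and set $y_{-i}=z'$ and $y_i=\min z'$. Then $y\in C$, and $y$ is close to $x$.

If $x\in R$, set $y_l=\max\{x_l-1,c\}$ for all $l$. This is a vector of $C$
with range $I_{q-1}$.

\medskip\noindent
\textbf{Case b: $x_j=c$.} It suffices to find a vector $z$ close to $x_{-j}$,
with range $I_{q-1}$ or $I_{q-2}$, such that $\phi_j(z)=c-1$. We can then take
$y$ to be its lift.

Suppose first that $x\in C\cup R$. Let $z'$ be the truncation of $x_{-j}$ to
$I_{q-2}$; it has range $I_{q-2}$. If $x\in C$, then $x_{-j}$ has range $I_q$
or $I_{q-1}$, and we let $z''$ be its truncation to $I_{q-1}$. If $x\in R$,
then $x_{-j}$ has range $[c+1,D]$, and we obtain $z''$ by subtracting $1$ from
all its entries. In both cases, $z''$ has range $I_{q-1}$, and the vectors
$x_{-j},z',z''$ are pairwise close. By~\eqref{eq:phic},
$\phi_j(z')\leq c-1\leq\phi_j(z'')$. These two values differ by at most~$1$,
so one of them equals $c-1$.

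Suppose now that $x\in T_i$. Then $i\neq j$ and $x_{-i}$ has radius $s$, so
$x_i=c-1$ by~\eqref{eq:phic}. Since $\delta_{ij}-x_j\leq x_i$, we get
$\delta_{ij}=2c-1$. Set $z_i=c$, and for $l\neq i,j$ let $z_l$ be the
truncation of $x_l$ to $I_{q-2}$. Then $z$ is close to $x_{-j}$ and has range
$I_{q-1}$. We have $|z_i-\delta_{ij}|=c-1$, and
$|z_l-\delta_{jl}|\leq s-1+\eps\leq c-1$ for $l\neq i,j$. Thus
$\phi_j(z)=c-1$.

\medskip\noindent
\textbf{Case c: $0<x_j<c$.} Then $x\in T_j$. Let $z=x_{-j}$, let $t$ be its
radius, and put $a=x_j=\phi_j(z)$, so that $a\leq s$. It suffices to find a
centred vector $z'$ close to $z$ with $\phi_j(z')\leq a-1$. Indeed, closeness
then forces $\phi_j(z')=a-1$, and all entries of $z'$ are at most
$L+\eps+a-1<D$, so the lift of $z'$ is as required.

If $a=1$, take $z'=(\delta_{jl})_{l\neq j}$. Let $a\geq 2$.
By~\eqref{eq:phi}, either $t=a$, or $t=a-1$ and $\eps=1$. In the latter case,
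truncate $z$ to $[L-t+1,L+t]$. The result $z'$ is close to $z$ and is centred
of radius $t-1$, so $\phi_j(z')\leq t=a-1$.

If $t=a$, truncate each entry $z_l$ to $[\delta_{jl}-t+1,\delta_{jl}+t-1]$.
The result $z'$ is close to $z$, and its entries lie in
$[L-t+1,L+t-1+\eps]$. An entry $z_l=L-t$ must have $\delta_{jl}=L$, so it
becomes $L-t+1$. All values in $[L-t+2,L+t-1]$ occur in $z$ and are left
unchanged. Hence the range of $z'$ is $[L-t+1,L+t-1]$ or
$[L-t+1,L+t-1+\eps]$. So $z'$ is centred, and $\phi_j(z')\leq a-1$ by
construction.
\end{proof}

Lemmas~\ref{lem:realize}, \ref{lem:types} and~\ref{lem:descent} give the
following.

\begin{corollary}\label{cor:Y}
If $X^-\subseteq Y\subseteq X$, then $G(Y)$ is connected, $d(x,w_j)=x_j$ for
all $x\in Y$ and $j\in[k]$, and $\{w_1,\ldots,w_k\}$ is a centroidal locating
set of $G(Y)$. This set is independent, since $L\geq 2$.
\end{corollary}

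\subsection{Graphs of bounded diameter}

So far we have only controlled distances to the detectors. We now bound all
other distances.

\begin{lemma}\label{lem:diam}
The graph $G(X)$ has diameter at most $D$.
\end{lemma}
\begin{proof}
Let $o=(L,\ldots,L)\in C$. Truncating a vector of $C$ to an interval $I_m$
gives a vector of $C$. Using the intervals $[L-t,L+t]$ for decreasing $t$, we
get $d(x,o)\leq\max_l|x_l-L|$ for $x\in C$. In particular, the vectors of $C$
with range $I_{q-1}$ are within distance $s$ of $o$. A vector of $R$ is close
to its truncation to $I_{q-2}$, which lies in $C$ and is within distance
$s+\eps-1$ of $o$. Hence
\begin{equation}\label{eq:core}
d(x,o)\leq s+\eps\qquad\text{for } x\in C\cup R.
\end{equation}

Next, let $x\in T_i$, and let $t$ be the radius of $x_{-i}$. We claim that
\begin{equation}\label{eq:arm}
d(x,o)\leq L-t.
\end{equation}
Applying Lemma~\ref{lem:centred} to a minimum entry increases the radius
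by~$1$. Doing this $s-t$ times and taking lifts, we get a walk of length $s-t$
from $x$ to the lift $y$ of a vector of radius $s$. If $L=2s$, then
$t\leq x_i<c=s$, so at least one step was made and $y_{-i}$ has range
$I_{q-1}$. Also $y_i=c$ by~\eqref{eq:phi}. Thus $y\in C$, and
$d(x,o)\leq(s-t)+s$. If $L=2s+1$, then $y_i\in\{c-1,c\}$, so $y$ is close to
its truncation to $I_{q-1}$, which lies in $C$. Thus
$d(x,o)\leq(s-t)+1+s$. This proves~\eqref{eq:arm}.

By~\eqref{eq:core} and~\eqref{eq:arm}, every vertex is within distance $L$ of
$o$. So a vertex of $C\cup R$ is within distance $s+\eps+L=D$ of every vertex.
Finally, let $x\in T_i$ and $y\in T_j$, possibly with $i=j$, and let $t$ and
$u$ be the radii of $x_{-i}$ and $y_{-j}$. Going through $o$ and through $w_i$
respectively, we get
$$d(x,y)\leq 2L-t-u\qquad\text{and}\qquad
d(x,y)\leq x_i+y_i\leq(t+\eps)+(L+u+\eps).$$
Hence $2d(x,y)\leq 3L+2\eps\leq 2D+1$, and $d(x,y)\leq D$.
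\end{proof}

\begin{theorem}\label{thm:diameter}
Let $k\geq 3$ and $D\geq 3$. The maximum order of a graph with centroidal
dimension $k$ and diameter at most $D$ is the number $f(k,D)$ defined
in~\eqref{eq:f}. If $D\leq\lceil 3k/2\rceil-2$, this maximum is attained by a
graph of diameter exactly $D$. It equals $b(k)$ if and only if
$D\geq\lceil 3k/2\rceil-2$.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}, and the last statement is
Observation~\ref{obs:f}(b). Since $f(k,D)=f(k,D_k)$ for $D\geq D_k$, it remains
to construct extremal graphs for $3\leq D\leq D_k$. In this range, either
$k>q$, or $k=q$ and $D=3s$. So the construction of
Subsection~\ref{sec:construction} applies. When $D=3s+2$, we use the graph $H$
given by Lemma~\ref{lem:degrees}.

By Lemma~\ref{lem:types}, Corollary~\ref{cor:Y} and Lemma~\ref{lem:diam},
$G(X)$ has order $f(k,D)$, diameter at most $D$, and a centroidal locating set
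of size $k$. By Theorem~\ref{thm:upper} and Observation~\ref{obs:f}(a), it has
none of size $k-1$. Thus $\CD(G(X))=k$.

To see that the diameter is exactly $D$, it suffices to find a vector of $X$
with an entry equal to $D$. If $k>q$, then $C$ contains a vector with range
$I_q$. If $k=q$ and $D=3s$, then by~\eqref{eq:phi} no type in any $T_i$ has
$q$ parts, so $R$ is nonempty.
\end{proof}

For $D=3$ we recover the value $3^k-2^{k+1}+2$ of~\cite{FKS}. The first new
case is
$$f(k,4)=3^k-2^{k+1}+2+k\left(3^{k-1}-3\cdot 2^{k-1}+3\right).$$
The following table gives $f(k,D)$ for small parameters.
$$\begin{array}{c|rrrrr}
 & D=3 & D=4 & D=5 & D=6 & D=7\\ \hline
k=3 & 13 & 13 & 13 & 13 & 13\\
k=4 & 51 & 75 & 75 & 75 & 75\\
k=5 & 181 & 361 & 461 & 541 & 541\\
k=6 & 603 & 1503 & 2487 & 3963 & 4683
\end{array}$$

Beyond $D_k$, allowing a larger diameter gains nothing. Requiring the
diameter to be exactly some $D>D_k$ is a constraint of a different kind (for
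$D\geq b(k)$, no graph satisfies it), and Theorem~\ref{thm:diameter} does not
address it.

\begin{question}
For which $D>D_k$ is there a graph of order $b(k)$, centroidal dimension $k$
and diameter exactly $D$?
\end{question}

\subsection{Graphs of prescribed order}

Corollary~\ref{cor:Y} lets us delete vertices from $G(X)$ one at a time. By
also varying $D$, we obtain all intermediate orders.

\begin{lemma}\label{lem:orders}
If $k\geq 2$ and $k+1\leq n\leq b(k)$, then some graph of order $n$ has an
independent centroidal locating set of size $k$.
\end{lemma}
\begin{proof}
Suppose first that $n\leq 2^k-1$; this covers the case $k=2$. Take an
independent set $B$ of size $k$, and choose $n-k$ distinct subsets of $B$ of
size at least~$2$, one of which is $B$. For each chosen set $S$, add a vertex
$v_S$ adjacent to the elements of $S$, and let the new vertices form a clique.
The first part of $r(v_S)$ is $S$, and the first part of $r(w)$ is $\{w\}$ for
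$w\in B$. So $B$ is centroidal locating.

Now let $k\geq 3$ and $n\geq 2^k$. For $3\leq D\leq D_k$, let $X_D$ and
$X_D^-$ be the sets of Subsection~\ref{sec:construction}, with all
$\delta_{ij}$ equal to $L$. A vector of $X_D^-$ either takes at most $q-1$
values, or lies in some $T_i$ and takes $q$ values. The latter is impossible
if $D=3s$. Together with Lemma~\ref{lem:types}, this gives
\begin{align*}
|X_{3s}^-|&\leq b_{2s}(k), & |X_{3s}|&=b_{2s+1}(k),\\
|X_{3s+1}^-|&\leq b_{2s+1}(k), & |X_{3s+1}|&=b_{2s+1}(k)+k\,\sigma(k-1,2s+1),\\
|X_{3s+2}^-|&\leq b_{2s+1}(k)+k\,\sigma(k-1,2s+1), & |X_{3s+2}|&\geq b_{2s+2}(k).
\end{align*}
Thus $|X_3^-|\leq 2^k-1$, and $|X_D^-|\leq|X_{D-1}|$ for $4\leq D\leq D_k$.
Since $D_k\not\equiv 2\pmod 3$, we also have $|X_{D_k}|=f(k,D_k)=b(k)$. Take
the least $D$ with $|X_D|\geq n$. Then $|X_D^-|\leq n$, and we apply
Corollary~\ref{cor:Y} to a set $Y$ of size $n$.
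\end{proof}

\begin{theorem}\label{thm:orders}
Let $n\geq 3$. There is a graph of order $n$ and centroidal dimension $k$ if
and only if $$k+1\leq n\leq b(k).$$
\end{theorem}
\begin{proof}
The condition is necessary by~\eqref{eq:FKS}. Assume that it holds; then
$k\geq 2$. If $n>b(k-1)$, the graph of Lemma~\ref{lem:orders} has centroidal
dimension exactly $k$. For the other cases, note that a centroidal locating
set must contain one of any two vertices with the same closed neighbourhood,
as these are equidistant from every other vertex. Hence, if $n=k+1$, we can
take $K_n$.

Suppose that $k+2\leq n\leq b(k-1)$. Let $h$ be the least positive integer with
$n-k\leq b(h)-h+1$, and put $n_0=n-k+h-1$. Then $2\leq h\leq k-1$ and
$h+1\leq n_0\leq b(h)$. The minimality of $h$ gives $n_0\geq b(h-1)+2$. By
Lemma~\ref{lem:orders}, there is a graph $G_0$ of order $n_0$ with an
independent centroidal locating set $B_0$ of size $h$. Choose $w\in B_0$, and
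add a set $W$ of $k-h+1\geq 2$ new vertices, adjacent to each other, to $w$,
and to the neighbours of $w$. The resulting graph $G$ has order $n$, and
distances within $G_0$ are unchanged.

The set $B=(B_0\setminus\{w\})\cup W$ has size $k$. The ordered partition of
$B$ given by a vertex of $G_0$ is obtained from its ordered partition of $B_0$
by replacing $w$ with the elements of $W$. This is also true for $w$ itself,
because $B_0$ is independent. Each vertex of $W$ ranks itself strictly before
the other vertices of $W$, which no other vertex does. So $B$ is centroidal
locating.

Conversely, a centroidal locating set of $G$ contains at least $|W|$ vertices
of $W\cup\{w\}$. Suppose that it has $p$ other vertices. Each of the $n_0-1$
vertices outside $W\cup\{w\}$ is equidistant from all vertices of
$W\cup\{w\}$, so $b(p+1)\geq n_0-1>b(h-1)$. Hence $p\geq h-1$, and the set has
at least $|W|+h-1=k$ elements.
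\end{proof}

In particular, the lower bound of~\cite{FKS} is asymptotically tight,
including its leading constant.

\begin{corollary}
For every $n\geq 3$, the minimum centroidal dimension of a graph of order $n$
is
$$\min\{k: b(k)\geq n\}=(1+o(1))\frac{\ln n}{\ln\ln n}.$$
\end{corollary}

\section{Hypercubes}\label{sec:cube}

Let $Q_N$ be the hypercube whose vertices are the subsets of $[N]$. The
coin-weighing results of Erd\H{o}s and R\'enyi~\cite{ER},
Lindstr\"om~\cite{L64}, and Cantor and Mills~\cite{CM} imply that
\begin{equation}\label{eq:MDcube}
\MD(Q_N)=(2+o(1))\frac{N}{\log_2N};
\end{equation}
see Seb\H{o} and Tannier~\cite{ST}. To use this in the centroidal model, we
add a small number of reference detectors. The ties between an ordinary
detector and the reference detectors will reveal a numerical value. The next
lemma provides these reference detectors. For a function $\xi$ with values in
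$\{-1,1\}$, we write $\xi(U)=\sum_{u\in U}\xi(u)$.

\begin{lemma}\label{lem:ruler}
Let $\ell$ be a sufficiently large integer and let $|P|=\ell^2$. There is a
family $\mathcal F$ of $O(\ell^3)$ subsets of $P$ such that, for every
$\xi:P\to\{-1,1\}$, the set $\{\xi(U):U\in\mathcal F\}$ contains all integers
between $0$ and $\xi(P)$, and also contains $[-\ell,\ell]$ if
$|\xi(P)|\leq\ell$.
\end{lemma}
\begin{proof}
A maximal chain of subsets of $P$ ensures the first property. For the second,
fix $\xi$ with $|\xi(P)|\leq\ell$ and fix $v\in[-\ell,\ell]$. If $U$ is a
uniformly random subset of $P$, then $\xi(U)+\frac{\ell^2-\xi(P)}{2}$ is
binomial with parameters $\ell^2$ and $\frac12$. The event $\xi(U)=v$ says that
this variable takes a given integer value within $\frac{3\ell}{2}$ of its mean.
By Stirling's formula, its probability is at least $\gamma/\ell$ for an
absolute constant $\gamma>0$. Take $\lceil\ell^3/\gamma\rceil$ independent
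random subsets. The probability that they miss some pair $(\xi,v)$ is at most
$2^{\ell^2}(2\ell+1)e^{-\ell^2}<1$.
\end{proof}

\begin{theorem}\label{thm:cube}
We have
$$(2+o(1))\frac{N}{\log_2N}\leq\CD(Q_N)\leq(6+o(1))\frac{N}{\log_2N}.$$
\end{theorem}
\begin{proof}
The lower bound follows from~\eqref{eq:MDcube}. For the upper bound, let
$x\subseteq[N]$ be an unknown vertex, and put $\xi(u)=-1$ for $u\in x$ and
$\xi(u)=1$ otherwise. Then $d(x,U)=|x|+\xi(U)$ for every vertex $U$. So for a
set $B$ of detectors, $r(x)$ records the relative order of the numbers
$\xi(U)$, $U\in B$. We construct $B$ so that this order determines $\xi$. Let
$N$ be large, and put
$$g=\lceil\ln N\rceil,\qquad m=\left\lfloor N^{1/3}/g^3\right\rfloor,\qquad
\ell=gm.$$

\medskip\noindent\textbf{Reference detectors.} Choose disjoint sets
$P_1,\ldots,P_g\subseteq[N]$ of size $\ell^2$, with union $P$. Let
$\mathcal F_i$ be the family given by Lemma~\ref{lem:ruler} for $P_i$. The
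reference detectors are the empty set, the singletons of $P$, the members of
each $\mathcal F_i$, and the sets $P_i\cup U$ with $U\in\mathcal F_j$ and
$j\neq i$. There are $O(g^2\ell^3)=O(N/g^4)$ of them. Comparing the singletons
with the empty set determines $\xi$ on $P$. We therefore know the value
$\xi(U)$ of every reference detector $U$, and the numbers $\tau_i=\xi(P_i)$.

Call $i$ \emph{exceptional} if $\tau_i\tau_j<0$ for all $j\neq i$. Since
$g\geq 3$, at most one index is exceptional. We claim that if $i$ is not
exceptional, then every integer in $[\tau_i-\ell,\tau_i+\ell]$ is the value of
a reference detector. By symmetry, it suffices to consider
$[\tau_i,\tau_i+\ell]$. If $\tau_i\leq 0$, these values are attained in
$\mathcal F_i$: use the first property of Lemma~\ref{lem:ruler} if
$\tau_i<-\ell$, and the second one otherwise. If $\tau_i>0$, then
$\tau_j\geq 0$ for some $j\neq i$. In the same way, all values in $[0,\ell]$
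are attained in $\mathcal F_j$, and the sets $P_i\cup U$ with
$U\in\mathcal F_j$ prove the claim.

Now suppose that $i$ is not exceptional and that $P_i\cup S\in B$, where
$S\subseteq[N]\setminus P$ and $|S|\leq\ell$. By the claim, $P_i\cup S$ is tied
in $r(x)$ with a reference detector. Hence $r(x)$ determines $\xi(S)$.

\medskip\noindent\textbf{Other detectors.} Put $\mu=\MD(Q_m)+1$. Every set $A$
of at most $m$ coordinates has subsets $S_1(A),\ldots,S_\mu(A)$ whose values
determine $\xi$ on $A$. Indeed, if $|A|=m$, take $A$ itself and a metric basis
of the hypercube on $A$. The value $\xi(A)$ gives $|x\cap A|$, and then the
other values give the distances from $x\cap A$ to the basis. If $|A|<m$, add
dummy coordinates on which $\xi=1$, and remove them from the resulting sets.

Split $[N]\setminus P$ into $\left\lceil\frac{N}{(g-1)m}\right\rceil$ groups,
each consisting of $g-1$ disjoint, possibly empty, blocks of size at most $m$.
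For each group $A_1,\ldots,A_{g-1}$ and each $a\in[\mu]$, put
$$U_i=S_a(A_i)\ \text{ for } i<g,\qquad U_g=U_1\cup\cdots\cup U_{g-1},$$
and add the $g$ detectors $P_i\cup U_i$ to $B$. As $|U_i|\leq\ell$, we learn at
least $g-1$ of the values $\xi(U_i)$ from $r(x)$. The remaining one follows from
$\xi(U_g)=\xi(U_1)+\cdots+\xi(U_{g-1})$. So $r(x)$ determines $\xi$ on every
block, and $B$ is centroidal locating.

Finally, $\log_2m=(\frac13+o(1))\log_2N$, so \eqref{eq:MDcube} gives
$$|B|\leq g\mu\left\lceil\frac{N}{(g-1)m}\right\rceil
+O\left(\frac{N}{g^4}\right)=(2+o(1))\frac{N}{\log_2m}
=(6+o(1))\frac{N}{\log_2N},$$
as required.
\end{proof}

We have not determined the leading constant for hypercubes.

\begin{question}
Is $\CD(Q_N)=(1+o(1))\MD(Q_N)$?
\end{question}

\end{document}
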